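\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Sol}{Sol}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\sH}{\mathsf H}
\newcommand{\sM}{\mathsf M}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sF}{\mathsf F}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\wt}{\widetilde}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Green functions and uniform rectifiability]{A short proof of the Green function characterization of uniform rectifiability}
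\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feneuil and Li proved that uniform rectifiability, in every codimension, is equivalent to a Carleson estimate on second derivatives of a Green function. We give a short proof of their theorem. The original argument starts from a first-order comparison between the Green function and a smooth distance, established in two earlier papers by two different methods. We do not use that comparison. A single decay estimate, which follows from the boundary Harnack inequality and is the same in all codimensions, gives the second-order bound directly and recovers the first-order one along the way.
\end{abstract}

\maketitle

\noindent{\bf Keywords:} uniform rectifiability, Green function, comparison principle, degenerate elliptic operators.

\tableofcontents

\section{Introduction}

\subsection{State of the art}

A positive harmonic function in a half space that vanishes on the boundary is affine. Uniformly rectifiable sets, in the sense of David and Semmes \cite{DS}, are nearly flat at most places and scales, so one may hope to recognize them from the second derivatives of a Green function. Azzam \cite[Theorem VI]{Azz} did this for the Laplacian in uniform domains. Second derivative estimates for variable coefficients appear in \cite{HMT} and, for Dahlberg--Kenig--Pipher operators in the half space, in \cite{DLM}.

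For boundaries of higher codimension, the Laplacian gives way to the degenerate operators of David, Feneuil, and Mayboroda \cite{DFMhigh,DFMmixed}. Here the obvious analogues of the codimension 1 criteria can fail. For one such operator, the Green function with pole at infinity equals a smooth distance to the boundary, whether or not the boundary is rectifiable \cite{DEM}. David and Mayboroda \cite{DM} obtained a criterion of weak type, in terms of distances to planes. Feneuil and Li \cite{FL} then showed that a Carleson estimate on the oscillation of $|\nabla G|$ characterizes uniform rectifiability in all codimensions. The purpose of this paper is to give a simpler proof of their result.

\subsection{Statement of the main results}

Let $0<d\le n-1$ and let $\Omega\subset\R^n$ be a domain. We assume throughout that $\Gamma:=\partial\Omega$ is $d$-Ahlfors regular, that is, it supports a measure $\sigma$ with
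\[
C_\sigma^{-1}r^d\le\sigma(B(x,r))\le C_\sigma r^d\qquad\text{for }x\in\Gamma,\ 0<r<\diam\Gamma .
\]
Fix $\beta>0$ and set
\[
\delta(X):=\dist(X,\Gamma),\qquad
D(X)=D_\beta(X):=\Big(\int_\Gamma|X-\xi|^{-d-\beta}\,d\sigma(\xi)\Big)^{-1/\beta},
\]
and $dm:=\delta^{d+1-n}dX$. We write $f\in CM$ if there is a constant $C$ such that
\begin{equation}\label{CM}
\iint_{B(x,r)\cap\Omega}f^2\,\delta^{d-n}\,dX\le Cr^d
\end{equation}
for all $x\in\Gamma$ and $0<r<100\diam\Gamma$.

Our operator is $L=-\diver(D^{d+1-n}\A\nabla)$, where the real matrix $\A$ is bounded and uniformly elliptic, but not necessarily symmetric. We are always in one of two cases.
\begin{enumerate}
\item $d=n-1$, $\Omega$ is uniform (Definition \ref{defunif}), and $\A$ satisfies the Dahlberg--Kenig--Pipher condition $\delta|\nabla\A|\in L^\infty(\Omega)\cap CM$.
\item $0<d<n-1$ and $\A=I$.
\end{enumerate}

For a ball $B$ centered on $\Gamma$, let $\Sol(B)$ be the space of weak solutions to $Lu=0$ in $B\cap\Omega$ that have zero trace on $B\cap\Gamma$ and satisfy $\nabla u\in L^2(B'\cap\Omega,m)$ for all $B'\Subset B$. If $Y\in\Omega\setminus B$, the Green function $G^Y$ of $L$ with pole at $Y$ is a positive element of $\Sol(B)$. We need no other property of $G^Y$. To a positive solution $u$ we attach the dimensionless quantities
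\[
\sH_u:=\frac{\delta^2|\nabla^2u|}{u},\qquad
\sM_u:=\frac{\delta^2\big|\nabla|\nabla u|\big|}{u},\qquad
\sQ_u:=\frac{\delta^3\big|\nabla(|\nabla u|^2)\big|}{u^2}.
\]

\begin{definition}
Let $\sF$ be one of $\sH,\sM,\sQ$. We say that $\sF$ is {\bf Carleson for all solutions} if there is $C$ such that \eqref{CM} holds with $f=\sF_u$ whenever $x\in\Gamma$, $0<r<100\diam\Gamma$, and $u\in\Sol(B(x,2r))$ is positive.

We say that $\sF$ is {\bf Carleson for a Green function} if there are $C$ and $Y\in\Omega$, with $\delta(Y)\le100\diam\Gamma$, such that \eqref{CM} holds with $f=\sF_{G^Y}$ whenever $x\in\Gamma$, $r>0$, and $Y\notin B(x,2r)$.
\end{definition}

These are the two main theorems of \cite{FL}.

\begin{theorem}[Feneuil--Li, codimension 1]\label{Th1}
In case (1), the following are equivalent:
\begin{enumerate}[(i)]
\item $\Gamma$ is uniformly rectifiable;
\item $\sH$ is Carleson for all solutions;
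\item $\sH$ is Carleson for a Green function;
\item $\sQ$ is Carleson for a Green function.
\end{enumerate}
\end{theorem}

\begin{theorem}[Feneuil--Li, any codimension]\label{Th2}
In cases (1) and (2), the following are equivalent:
\begin{enumerate}[(i)]
\item $d$ is an integer and $\Gamma$ is uniformly rectifiable;
\item $\sM$ is Carleson for all solutions;
\item $\sQ$ is Carleson for all solutions;
\item $\sQ$ is Carleson for a Green function.
\end{enumerate}
\end{theorem}

The interior bound $\delta|\nabla u|\lesssim u$ gives $\sQ_u\lesssim\sM_u\le\sH_u$. Also, $Y\notin B(x,2r)$ and $\delta(Y)\le100\diam\Gamma$ force $r<100\diam\Gamma$. Hence $(ii)\Rightarrow(iii)\Rightarrow(iv)$ in both theorems, and what has to be proved is $(i)\Rightarrow(ii)$ and $(iv)\Rightarrow(i)$.

\subsection{Comparison with earlier works and ingredients of the proof}

The only earlier proof that we know is the one in \cite{FL}. There, $(i)\Rightarrow(ii)$ is deduced from the first-order estimate
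\begin{equation}\label{first}
\iint_{B(x,r)\cap\Omega}\Big|\nabla\ln\frac uD\Big|^2\delta^{d+2-n}\,dX\le Cr^d,
\end{equation}
and most of the difficulty lies in \eqref{first}. In codimension 1 it is the main result of \cite{FLM}. Its proof builds a corona decomposition adapted to Tolsa's $\alpha$-numbers, flattens each piece by a bi-Lipschitz map, and uses the $A_\infty$ property of elliptic measure. In higher codimension it is the main result of \cite{DFMgreen}, proved by an argument specific to $d<n-1$. From \eqref{first}, the authors of \cite{FL} reach $\sH$ and $\sQ$ through a second-order Caccioppoli inequality for $\ln(u/D)$. They then reach $\sM$ by covering the set where $\nabla u$ is small.

We replace this chain by one estimate, Theorem \ref{ThDecay}. Let $\E(y,t)$ be the normalized $L^2$ distance, in $B(y,t)$, from $D$ to the multiples of $u$. Solve $Lv=0$ in $B(y,t)\cap\Omega$ with boundary values $D$. An energy estimate bounds $v-D$ by an average $\ve(y,t)$ of $LD$. By the comparison principle, $v/u$ is almost constant in a smaller ball. Together these give
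\[
\E(y,\theta t)\le\tfrac12\E(y,t)+C\ve(y,t).
\]
Uniform rectifiability makes $\ve^2\,d\sigma\,dt/t$ a Carleson measure. The same is then true of $\E^2\,d\sigma\,dt/t$, and the interior $W^{2,2}$ estimate finishes the proof.

Summing a decay estimate of Campanato type to get Carleson bounds on the Green function is an idea of David, Li, and Mayboroda \cite{DLM}. They freeze the coefficients and obtain the decay from smoothness up to a flat boundary. Both \cite{FLM} and \cite{FL} point out the difficulty of taking that method beyond Lipschitz graphs. The new point here is to leave the operator and the domain unchanged and to correct the model function $D$ instead. The decay then comes from the H\"older continuity of quotients of solutions, which requires no flatness; the argument for it goes back to Jerison and Kenig \cite{JK}. Comparisons between solutions and approximate solutions also appear, under other hypotheses, in the boundary Harnack inequalities with right-hand side of \cite{AS,RT}.

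The estimates on $D$ that we need are known in essence \cite{DFMdahl,DEM,Fen,FL}, and we include a proof. For $(iv)\Rightarrow(i)$ we keep the compactness strategy of \cite{FL}, which follows \cite{DEM,DM}, and shorten it in three places. Bochner's identity replaces a curvature computation. In higher codimension we pass to the limit neither in $D$ nor in the equation. The packing estimate uses no stopping-time regions.

Apart from textbook facts, we quote two geometric descriptions of uniform rectifiability (Theorems \ref{ThTolsa} and \ref{ThBWGL}) and the basic theory of \cite{DFMhigh,DFMmixed}, which does not involve rectifiability. The earlier proof rests on these as well.

\subsection{Organization of the article}

Section \ref{SDef} lists the results that we quote. Sections \ref{SD}, \ref{SDecay}, and \ref{SDirect} prove $(i)\Rightarrow(ii)$, with the main step in Section \ref{SDecay}. Sections \ref{SLimit} and \ref{SConv} prove $(iv)\Rightarrow(i)$.

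The constants in $\lesssim$ and $\approx$ depend only on $n,d,\beta$ and the constants in the hypotheses on $\Omega$, $\sigma$, and $\A$. If $\Gamma$ is bounded, we only ever consider points with $\delta<200\diam\Gamma$.

\section{Definitions and existing results}\label{SDef}

\subsection{Topological assumptions}

\begin{definition}\label{defunif}
The domain $\Omega$ is {\bf uniform} if it has the following two properties.
\begin{enumerate}[(a)]
\item There is $c>0$ such that each ball $B(y,t)$ with $y\in\Gamma$ and $t<\diam\Omega$ contains a {\bf corkscrew point}, that is, a point $Z\in\Omega$ with $\delta(Z)\ge ct$.
\item For each $\Lambda$ there is $k$ such that any $X,X'\in\Omega$ with $|X-X'|\le\Lambda\min\{\delta(X),\delta(X')\}$ are joined by a {\bf Harnack chain} $X=Z_0,\dots,Z_k=X'$ with $|Z_{i+1}-Z_i|\le\delta(Z_i)/2$.
\end{enumerate}
\end{definition}

If $d<n-1$, then $\R^n\setminus\Gamma$ is uniform \cite[Lemmas 2.1 and 11.6]{DFMhigh}. In particular it is connected, so it equals $\Omega$. Thus $\Omega$ is uniform in both of our cases.

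Summing over dyadic annuli gives $\int_\Gamma|X-\xi|^{-d-s}d\sigma(\xi)\approx\delta(X)^{-s}$ for each $s>0$. Also, the set $\{X\in B(y,t):\delta(X)<s\}$ has volume $\lesssim t^ds^{n-d}$ when $y\in\Gamma$ and $s\le t$. Therefore
\begin{equation}\label{basic}
D\approx\delta,\qquad|\nabla^kD|\le C_k\delta^{1-k},\qquad m(B(y,t)\cap\Omega)\approx t^{d+1}.
\end{equation}

For $y\in\Gamma$ and $t>0$ we use the Whitney region
\[
W(y,t):=\{X\in\Omega\cap B(y,t/2):\ \delta(X)>t/8\}.
\]
If $X\in W(y,t)$, then $2\delta(X)<t<8\delta(X)$ and $|X-y|<4\delta(X)$. Conversely, $X\in\Omega$ belongs to $W(y,t)$ when $4\delta(X)<t<8\delta(X)$ and $|X-y|<2\delta(X)$. So, by Fubini's theorem, for every measurable $V\subset\Omega$,
\begin{equation}\label{Fubini}
\iint_Vf^2\,\delta^{d-n}\,dX\approx\int_0^\infty\!\!\int_\Gamma\Big(t^{-n}\iint_{V\cap W(y,t)}f^2\,dX\Big)\,d\sigma(y)\frac{dt}t .
\end{equation}

\subsection{Uniform rectifiability}

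In this subsection $d$ is an integer. The set $\Gamma$ is {\bf uniformly rectifiable} if there are $c,C>0$ such that, for all $x\in\Gamma$ and $0<r<\diam\Gamma$, some $C$-Lipschitz image of a ball of radius $r$ in $\R^d$ covers a part of $\Gamma\cap B(x,r)$ of measure at least $cr^d$. We use this notion only through the next two theorems.

A {\bf flat measure} has the form $c\,\mathcal H^d|_P$, where $P$ is an affine $d$-plane and $c\ge0$ is called the density. For two Radon measures, set
\[
\dist_{y,t}(\mu,\nu):=t^{-d-1}\sup_f\Big|\int f\,d\mu-\int f\,d\nu\Big|,
\]
where $f$ ranges over the $1$-Lipschitz functions that vanish outside $B(y,t)$. For $y\in\Gamma$ and $t<\diam\Gamma$, let $\alpha(y,t)$ be the minimum of $\dist_{y,t}(\sigma,\nu)$ over flat measures $\nu$. Put $\alpha(y,t):=1$ for $t\ge\diam\Gamma$. In all cases $\alpha\lesssim1$.

\begin{theorem}[{Tolsa \cite[Theorem 1.2]{Tol}}]\label{ThTolsa}
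If $\Gamma$ is uniformly rectifiable, then for $x\in\Gamma$ and $0<r<\diam\Gamma$,
\[
\int_0^r\!\!\int_{B(x,r)}\alpha(y,t)^2\,d\sigma(y)\frac{dt}t\le Cr^d .
\]
\end{theorem}

This is the usual continuous form of the dyadic statement in \cite{Tol}. Next, with $P$ ranging over affine $d$-planes, let
\[
b\beta(y,t):=t^{-1}\inf_P\Big(\sup_{\Gamma\cap B(y,t)}\dist(\cdot,P)+\sup_{P\cap B(y,t)}\dist(\cdot,\Gamma)\Big).
\]

\begin{theorem}[{David--Semmes \cite[Theorem I.2.4]{DS}}]\label{ThBWGL}
Suppose that for each $\eta>0$ there is $C_\eta$ such that, for $x\in\Gamma$ and $0<r<\diam\Gamma$,
\[
\int_0^r\sigma\big(\{y\in\Gamma\cap B(x,r):\ b\beta(y,t)>\eta\}\big)\frac{dt}t\le C_\eta r^d .
\]
Then $\Gamma$ is uniformly rectifiable.
\end{theorem}

\subsection{Regularity of solutions}

Put $B_X:=B(X,\delta(X)/4)$ for $X\in\Omega$. On $3B_X$, the operator $\delta(X)^{n-d-1}L$ is uniformly elliptic, and its coefficients have Lipschitz constant $\lesssim1/\delta(X)$. In case (2) they are smooth, with the bounds given by \eqref{basic}. The classical interior theory \cite[Chapters 6 and 8]{GT} therefore yields the following.

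\begin{lemma}\label{Lint}
Let $X\in\Omega$.
\begin{enumerate}[(a)]
\item If $g\in W^{1,2}(2B_X)$ and $Lg\in L^2(2B_X)$, then
\[
\fint_{B_X}\big(|\nabla g|^2+\delta^2|\nabla^2g|^2\big)\lesssim\fint_{2B_X}\big(\delta^{-2}g^2+|\delta^{n-d}Lg|^2\big).
\]
\item If $u\ge0$ and $Lu=0$ in $4B_X$, then $\sup_{2B_X}u\lesssim\inf_{2B_X}u$, and $\delta|\nabla u|\lesssim u$ in $B_X$. In case (2), also $\delta^2|\nabla^2u|+\delta^3|\nabla^3u|\lesssim u$ in $B_X$.
\end{enumerate}
In particular, $\fint_{B_X}\sH_u^2\lesssim1$ for every positive solution $u$ in $4B_X$.
\end{lemma}

The next estimates hold for every bounded measurable elliptic $\A$ and every uniform domain with Ahlfors regular boundary.

\begin{lemma}\label{Lbdry}
There are $K\ge2$, $\gamma>0$, and $C_1>1$ such that the following holds for $y\in\Gamma$ and $0<t<K^{-1}\diam\Gamma$.
\begin{enumerate}[(a)]
\item (Poincar\'e inequality.) For $\vp\in C_0^\infty(\Omega)$,
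\[
\iint_{B(y,t)\cap\Omega}\vp^2\,dm\le C_1t^2\iint_{B(y,Kt)\cap\Omega}|\nabla\vp|^2\,dm .
\]
\item (De Giorgi--Nash--Moser estimate.) For $z\in\Sol(B(y,t))$ and $X\in B(y,t/2)\cap\Omega$,
\[
|z(X)|\le C_1\Big(\frac{\delta(X)}t\Big)^\gamma\Big(t^{-d-1}\iint_{B(y,t)\cap\Omega}z^2\,dm\Big)^{1/2}.
\]
\item (Carleson estimate and comparison principle.) If $u,v\in\Sol(B(y,Kt))$ are non-negative and $Z$ is a corkscrew point for $B(y,t)$, then
\[
u\le C_1u(Z)\quad\text{and}\quad v(Z)\,u\le C_1u(Z)\,v\qquad\text{in }B(y,t)\cap\Omega .
\]
\end{enumerate}
\end{lemma}

See \cite{DFMmixed}: Section 7 for (a), Section 11 for (b), and Lemma 15.14 and Theorem 15.64 for (c). In codimension 1, the comparison principle goes back to \cite{CFMS,JK}.\footnote{The references \cite{DFMhigh,DFMmixed} are written for unbounded domains, but the estimates are local and hold equally in the bounded setting. When $d<n-1$, one can also make $\Gamma$ unbounded by adding to it a sequence of distant dilated copies of itself. This changes nothing in the balls under consideration.}

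Finally, let $B=B(y,t)$ be as in Lemma \ref{Lbdry}, and let $W_0(B)$ be the completion of $C_0^\infty(B\cap\Omega)$ for the norm $\|\nabla\vp\|_{L^2(m)}$. If $\nabla f\in L^2(B\cap\Omega,m)$, the Lax--Milgram theorem gives a unique weak solution $T_Bf$ in $B\cap\Omega$ with $f-T_Bf\in W_0(B)$. The map $T_B$ is linear and fixes solutions. By the weak maximum principle, $f\ge0$ implies $T_Bf\ge0$. If $f$ has zero trace on $B\cap\Gamma$, then $T_Bf\in\Sol(B)$.

\section{Estimates on the smooth distance}\label{SD}

The following proposition is the only place where the proof of $(i)\Rightarrow(ii)$ uses uniform rectifiability or the Carleson condition on $\A$.

\begin{proposition}\label{PD}
Suppose that $\Gamma$ is uniformly rectifiable. There is $a\in CM$ such that, almost everywhere in $\Omega$,
\begin{align}
\delta^{n-d}|LD|&\le a,\label{LD}\\
\delta\Big|(\nabla^2D)\frac p{|p|}\Big|&\le a+C|p-\nabla D|\quad\text{for all }p\in\R^n\setminus\{0\},\label{Dp}\\
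\delta|\nabla^2D|&\le a\quad\text{if }d=n-1.\label{D2}
\end{align}
\end{proposition}

We first compare flat measures at different scales. Fix a large constant $\Lambda$, depending only on $n$, $d$, and $C_\sigma$. Call a flat measure {\it adapted to} $(y,t)$ if its density lies in $[\Lambda^{-1},\Lambda]$ and its plane meets $B(y,t/4)$.

\begin{lemma}\label{Lflat}
If $\nu$ is adapted to $(y,t)$ and $\nu'$ is adapted to $(y,2t)$, then $\dist_{y,s}(\nu,\nu')\lesssim\dist_{y,t}(\nu,\nu')$ for all $s\ge t$.
\end{lemma}

\begin{proof}
Let $P,P'$ be the two planes and $\eta:=\dist_{y,t}(\nu,\nu')$. Testing with $\min\{\dist(\cdot,P'),(t-|\cdot-y|)_+\}$ gives
\[
\int_{B(y,t/2)}\dist(\cdot,P')\,d\nu\le2\eta t^{d+1}.
\]
So some $p\in P\cap B(y,t/2)$ satisfies $\dist(p,P')\lesssim\eta t$. Translate $\nu'$ by a vector of this length to get a flat measure $\nu''$ whose plane contains $p$. Then $\dist_{y,s}(\nu',\nu'')\lesssim\eta$ for all $s\ge t$. Both $\nu$ and $\nu''$ are homogeneous under dilations about $p$, so $\dist_{p,s}(\nu,\nu'')$ does not depend on $s$. Hence
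\[
\dist_{y,s}(\nu,\nu'')\lesssim\dist_{p,2s}(\nu,\nu'')=\dist_{p,t/2}(\nu,\nu'')\lesssim\dist_{y,t}(\nu,\nu'')\lesssim\eta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{PD}]
Let $X\in W(y,t)$. Write $t_k:=2^kt$, $\alpha_k:=\alpha(y,t_k)$, and
\[
\wt\alpha=\wt\alpha(y,t):=\sum_{k\ge0}2^{-k\beta}\alpha_k .
\]
We choose flat measures $\nu_k$ adapted to $(y,t_k)$, with $\dist_{y,t_k}(\sigma,\nu_k)\lesssim\alpha_k$, and such that the plane $P$ of $\nu_0$ misses $B(X,t/16)$. If $\alpha_k$ is below a small constant, take the minimizer. Testing with $(t_k/4-|\cdot-y|)_+$ and $(t_k-|\cdot-y|)_+$ shows that it is adapted. For $k=0$, testing with $(t/8-|\cdot-X|)_+$, which vanishes on $\Gamma$, gives the condition on $P$. If $\alpha_k$ is not small, take $\mathcal H^d$ on a $d$-plane through $y$ orthogonal to $X-y$.

We have $\dist_{y,t_k}(\nu_k,\nu_{k+1})\lesssim\alpha_k+\alpha_{k+1}$. By Lemma \ref{Lflat} and the triangle inequality,
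\[
\dist_{y,t_j}(\sigma,\nu_0)\lesssim\alpha_0+\dots+\alpha_j\qquad\text{for }j\ge0.
\]
Define $\ell$ like $D$, with $\nu_0$ in place of $\sigma$. By scaling, $\ell=c\dist(\cdot,P)$ with $c\approx1$. For $0\le i\le2$, consider the kernel $\xi\mapsto\nabla_X^i|X-\xi|^{-d-\beta}$. Cut it off smoothly inside $B(X,t/16)$, where neither $\sigma$ nor $\nu_0$ has mass. A dyadic partition of unity splits it into pieces indexed by $j\ge0$, where the $j$th piece is supported in $B(y,t_j)$ and has Lipschitz constant $\lesssim t_j^{-d-\beta-i-1}$. Therefore
\[
\big|\nabla^i(D^{-\beta}-\ell^{-\beta})(X)\big|\lesssim\sum_{j\ge0}t_j^{-\beta-i}(\alpha_0+\dots+\alpha_j)\lesssim t^{-\beta-i}\,\wt\alpha .
\]
At $X$, both $D^{-\beta}$ and $\ell^{-\beta}$ are $\approx t^{-\beta}$, and their derivatives of order $i$ are $O(t^{-\beta-i})$. The chain rule then gives
\begin{equation}\label{Dl}
|\nabla^i(D-\ell)(X)|\lesssim t^{1-i}\,\wt\alpha\qquad\text{for }i=0,1,2.
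\end{equation}

Away from $P$ we have $\diver(\ell^{d+1-n}\nabla\ell)=0$, and $\nabla^2\ell=0$ if $d=n-1$. So \eqref{Dl} yields $\delta^{n-d}|LD|\lesssim\wt\alpha$ at $X$ in case (2). In case (1) it yields $\delta|\nabla^2D|\lesssim\wt\alpha$, and hence $\delta|LD|\lesssim\wt\alpha+\delta|\nabla\A|$. Moreover $|\nabla\ell|=c$, so $(\nabla^2\ell)\nabla\ell=0$. Thus, at $X$,
\[
\delta\Big|(\nabla^2D)\frac p{|p|}\Big|\lesssim\wt\alpha+\delta|\nabla^2\ell|\,\Big|\frac p{|p|}-\frac{\nabla\ell}c\Big|\lesssim\wt\alpha+|p-\nabla\ell|\lesssim\wt\alpha+|p-\nabla D| .
\]
Take the infimum over $(y,t)$. We obtain \eqref{LD}--\eqref{D2} with $a:=C(b+\delta|\nabla\A|)$, where
\[
b(X):=\inf\{\wt\alpha(y,t):\ X\in W(y,t)\}.
\]
The function $b$ is upper semicontinuous. By \eqref{Fubini} and the Cauchy--Schwarz inequality,
\[
\iint_{B(x,r)\cap\Omega}b^2\delta^{d-n}\,dX\lesssim\sum_{k\ge0}2^{-k\beta}\int_0^{2^{k+3}r}\!\!\int_{B(x,5r)}\alpha(y,t)^2\,d\sigma(y)\frac{dt}t .
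\]
The last double integral is $\lesssim(1+k)r^d$, by Theorem \ref{ThTolsa} for $t<r/100$ and by the bound $\alpha\lesssim1$ for larger $t$. So $b\in CM$.
\end{proof}

\section{The decay estimate}\label{SDecay}

In this section, $a$ is any function that satisfies \eqref{LD}. Fix $y\in\Gamma$ and write
\[
\Omega_t:=B(y,t)\cap\Omega,\qquad\|f\|_t:=\Big(t^{-d-3}\iint_{\Omega_t}f^2\,dm\Big)^{1/2}.
\]
With this normalization, $\|D\|_t\lesssim1$. Given a positive solution $u$, set
\[
\E(y,t):=\min_{\lambda\in\R}\|D-\lambda u\|_t,\qquad
\ve(y,t)^2:=t^{-d}\iint_{\Omega_t}a^2\Big(\frac\delta t\Big)^{1/2}\delta^{d-n}\,dX .
\]
Taking $\lambda=0$ shows that $\E\lesssim1$.

\begin{theorem}\label{ThDecay}
There are $\theta\in(0,1)$ and $C>0$ such that, if $0<t<(2K)^{-1}\diam\Gamma$ and $u\in\Sol(B(y,2t))$ is positive, then
\begin{equation}\label{decay}
\E(y,\theta t)\le\tfrac12\E(y,t)+C\ve(y,t).
\end{equation}
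\end{theorem}

\begin{corollary}\label{CorDecay}
If $0<\rho<(2K)^{-1}\diam\Gamma$ and $u\in\Sol(B(y,2\rho))$ is positive, then
\[
\int_0^\rho\E(y,t)^2\frac{dt}t\lesssim1+\int_0^\rho\ve(y,t)^2\frac{dt}t .
\]
\end{corollary}

\begin{proof}[Proof of Corollary \ref{CorDecay}]
Let $0<s<\theta\rho$. Square \eqref{decay}, integrate it over $(s/\theta,\rho)$, and use $\E\lesssim1$ on $(\theta\rho,\rho)$. This gives
\[
\int_s^\rho\E^2\frac{dt}t\le C+\frac12\int_s^\rho\E^2\frac{dt}t+C\int_0^\rho\ve^2\frac{dt}t .
\]
Absorb the middle term, which is finite, and let $s\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThDecay}]
Let $v:=T_{B(y,t)}D$ and $\psi:=D-v$. Then $v\ge0$, $v\in\Sol(B(y,t))$, and $\psi\in W_0(B(y,t))$.

\smallskip
\noindent{\it Step 1: $v$ is close to $D$.} We claim that
\begin{equation}\label{psi}
\|\psi\|_t\lesssim\ve(y,t).
\end{equation}
Let $\vp\in C_0^\infty(\Omega_t)$ and $0<s\le t$. Cover $\{\delta<s\}$ by the balls of radius $2s$ centered on a maximal $s$-separated subset of $\Gamma$, and apply Lemma \ref{Lbdry}(a) to each. By bounded overlap,
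\begin{equation}\label{layer}
\iint_{\{\delta<s\}}\vp^2\,dm\lesssim s^2\|\nabla\vp\|_{L^2(m)}^2 .
\end{equation}
Multiplying by $s^{-3/2}$ and summing over $s=2^{-k}t$, $k\ge0$, we get
\[
\iint\vp^2\delta^{-3/2}\,dm\lesssim t^{1/2}\|\nabla\vp\|_{L^2(m)}^2 .
\]
Since $L\psi=LD$, it follows from \eqref{LD} that
\begin{align*}
\Big|\iint D^{d+1-n}\A\nabla\psi\cdot\nabla\vp\,dX\Big|
&\le\iint|\vp|\,a\,\delta^{-1}\,dm\\
&\le\Big(\iint\vp^2\delta^{-3/2}dm\Big)^{1/2}\Big(\iint_{\Omega_t}a^2\delta^{-1/2}dm\Big)^{1/2}\\
&\lesssim t^{(d+1)/2}\,\ve(y,t)\,\|\nabla\vp\|_{L^2(m)} .
\end{align*}
By density we may take $\vp=\psi$, so $\|\nabla\psi\|_{L^2(m)}\lesssim t^{(d+1)/2}\ve(y,t)$. Now \eqref{layer} with $s=t$ gives \eqref{psi}.

\smallskip
\noindent{\it Step 2: $v/u$ is almost constant near $y$.} Let $\lambda$ be the minimizer in $\E(y,t)$, and put $z:=v-\lambda u$. By Lemma \ref{Lbdry}(b),
\[
z_*:=\sup_{\Omega_{t/2}}|z|\lesssim t\|z\|_t .
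\]
Let $\wt z:=T_{B(y,t/2)}|z|\in\Sol(B(y,t/2))$. Applying $T_{B(y,t/2)}$ to the non-negative functions $|z|\pm z$ and $z_*-|z|$ shows that $|z|\le\wt z\le z_*$.

Put $s_j:=K^{-j-1}t/2$, and let $Z_j$ be a corkscrew point for $B(y,s_j)$. Let $h_j^-$ and $h_j^+$ be the infimum and the supremum of $h:=v/u$ on $\Omega_{s_j}$. The comparison principle for $\wt z$ and $u$ gives $|h-\lambda|\le\wt z/u\le C_1z_*/u(Z_0)$ on $\Omega_{s_0}$. Thus
\[
h_0^+-h_0^-\lesssim\frac{t\|z\|_t}{u(Z_0)} .
\]
Next, $v-h_j^-u$ and $h_j^+u-v$ are non-negative elements of $\Sol(B(y,s_j))$. Comparing each of them with $u$ in $\Omega_{s_{j+1}}$, we find
\[
h(Z_{j+1})-h_j^-\le C_1(h_{j+1}^--h_j^-),\qquad h_j^+-h(Z_{j+1})\le C_1(h_j^+-h_{j+1}^+).
\]
Adding these gives $h_{j+1}^+-h_{j+1}^-\le q(h_j^+-h_j^-)$ with $q:=1-1/C_1$. Since also $v(Z_0)u\le C_1u(Z_0)v$ on $\Omega_{s_0}$, we conclude that
\begin{equation}\label{osc}
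v(Z_0)\,|v-h_j^-u|\lesssim q^j\,t\|z\|_t\,v\qquad\text{in }\Omega_{s_j}.
\end{equation}

\smallskip
\noindent{\it Step 3: Conclusion.} Let $\theta:=s_j/t$, where $j$ is chosen below. We have $\|D\mathbf 1_{B_{Z_0}}\|_t\ge2c_1$ for some constant $c_1>0$. Set $\tau:=\min\{c_1,\theta^{(d+3)/2}\}$.

Suppose first that $\|\psi\|_t\le\tau$. Then $\|v\mathbf 1_{B_{Z_0}}\|_t\ge c_1$, so $v(Z_0)\gtrsim t$ by the Harnack inequality. Also $\|\psi\|_{\theta t}\le\theta^{-(d+3)/2}\|\psi\|_t\le1$, so $\|v\|_{\theta t}\lesssim1$. Hence \eqref{osc} gives
\[
\|v-h_j^-u\|_{\theta t}\le C_2\,q^j\|z\|_t,
\]
where $C_2$ does not depend on $j$. Fix $j$ so that $C_2q^j\le\frac12$. Then
\[
\E(y,\theta t)\le\|\psi\|_{\theta t}+\tfrac12\|z\|_t\le\theta^{-(d+3)/2}\|\psi\|_t+\tfrac12\big(\E(y,t)+\|\psi\|_t\big).
\]
If instead $\|\psi\|_t>\tau$, then $\E(y,\theta t)\lesssim1<\tau^{-1}\|\psi\|_t$. In both cases \eqref{decay} follows from \eqref{psi}.
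\end{proof}

\section{UR implies the second derivative estimates}\label{SDirect}

Assume that $\Gamma$ is uniformly rectifiable, and take $a$ from Proposition \ref{PD}. Let $\sF:=\sH$ in case (1) and $\sF:=\sM$ in case (2). As $\sM_u\le\sH_u$, it is enough to show that $\sF$ is Carleson for all solutions.

\begin{lemma}\label{LWhitney}
For $y$, $t$, and $u$ as in Theorem \ref{ThDecay},
\[
t^{-n}\iint_{W(y,t)}\sF_u^2\,dX\lesssim\E(y,t)^2+\ve(y,t)^2 .
\]
\end{lemma}

\begin{proof}
A bounded number of balls $B_X$ with $X\in W(y,t)$ cover $W(y,t)$. Fix one of them, and note that $4B_X\subset\Omega_t$. Let $U$ be the multiple of $u$ that has the same average as $D$ on $2B_X$, and put $g:=U-D$. By the Harnack inequality, $U\approx t\approx\delta$ on $2B_X$. For the same reason, for every $\lambda\in\R$,
\[
\sup_{2B_X}|U-\lambda u|\lesssim\Big|\fint_{2B_X}(U-\lambda u)\Big|=\Big|\fint_{2B_X}(D-\lambda u)\Big| .
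\]
It follows that $\fint_{2B_X}g^2\lesssim t^2\E(y,t)^2$. We also have $\delta^{n-d}|Lg|\le a$ and $\fint_{2B_X}a^2\lesssim\ve(y,t)^2$. So Lemma \ref{Lint}(a) gives
\begin{equation}\label{g}
\fint_{B_X}\big(\delta^{-2}g^2+|\nabla g|^2+\delta^2|\nabla^2g|^2+a^2\big)\lesssim\E(y,t)^2+\ve(y,t)^2 .
\end{equation}
In case (1), $\sH_u=\sH_U\approx\delta|\nabla^2U|\le\delta|\nabla^2g|+a$ on $B_X$, by \eqref{D2}. In case (2), $\sM_u=0$ almost everywhere on $\{\nabla U=0\}$. On the rest of $B_X$, \eqref{Dp} with $p=\nabla U$ gives
\[
\sM_u\approx\delta\Big|(\nabla^2U)\frac{\nabla U}{|\nabla U|}\Big|\le\delta|\nabla^2g|+a+C|\nabla g| .
\]
In both cases the lemma follows from \eqref{g}.
\end{proof}

\begin{proof}[Proof of $(i)\Rightarrow(ii)$ in Theorems \ref{Th1} and \ref{Th2}]
Let $x\in\Gamma$, $0<r<100\diam\Gamma$, and let $u\in\Sol(B(x,2r))$ be positive. Put $\rho:=r/(200K)$.

The part of $B(x,r)\cap\Omega$ where $\delta\ge\rho/8$ is covered by a bounded number of balls $B_X$ with $4B_X\subset B(x,2r)$. By Lemma \ref{Lint}, it contributes at most $Cr^d$ to \eqref{CM}.

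Let $V$ be the remaining part. If $W(y,t)$ meets $V$, then $t<\rho$ and $y\in B(x,3r/2)$, so that $B(y,2\rho)\subset B(x,2r)$. By \eqref{Fubini}, Lemma \ref{LWhitney}, and Corollary \ref{CorDecay},
\begin{align*}
\iint_V\sF_u^2\,\delta^{d-n}\,dX&\lesssim\int_{B(x,3r/2)}\int_0^\rho(\E^2+\ve^2)\frac{dt}t\,d\sigma\\
&\lesssim r^d+\int_{B(x,3r/2)}\int_0^\rho\ve^2\frac{dt}t\,d\sigma .
\end{align*}
By Fubini's theorem, the last term is at most
\[
\iint_{\{X\in B(x,2r)\cap\Omega:\ \delta<\rho\}}a^2\,\delta^{d-n}\bigg(\int_{\delta(X)}^\rho\frac{\sigma(B(X,t))}{t^d}\Big(\frac{\delta(X)}t\Big)^{1/2}\frac{dt}t\bigg)dX .
\]
The inner integral is bounded. The region of integration lies in the ball of center $x$ and radius $2\min\{r,\diam\Gamma\}$. Since $a\in CM$, this term is $\lesssim r^d$.
\end{proof}

\begin{remark}
In the proof of Lemma \ref{LWhitney} we also have $\delta|\nabla\ln(u/D)|\lesssim|\nabla g|+\delta^{-1}|g|$ on $B_X$. The same argument therefore proves \eqref{first} in cases (1) and (2).
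\end{remark}

\section{The limit case}\label{SLimit}

Part (b) below is due to David, Engelstein, and Mayboroda \cite[Section 3]{DEM}; see also \cite[Section 6]{FL}. Our proof of it is a shortened form of the arguments given there.

\begin{proposition}\label{Plimit}
Let $O\subsetneq\R^n$ be a domain and $E:=\R^n\setminus O$. Let $u\in C(\R^n)\cap C^2(O)$ vanish on $E$ and satisfy $u>0$ and $|\nabla u|=1$ in $O$.
\begin{enumerate}[(a)]
\item If $\diver(\A_0\nabla u)=0$ in $O$ for a constant elliptic matrix $\A_0$, then $O$ is a half space.
\item If $E$ has empty interior, then $E$ is an affine subspace.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The derivatives $\partial_ku$ are smooth solutions of the same equation, so
\[
0=\diver\big(\A_0\nabla|\nabla u|^2\big)=2\sum_{k=1}^n\A_0\nabla\partial_ku\cdot\nabla\partial_ku .
\]
Thus $u$ agrees in $O$ with a non-constant affine function $\ell$. Since $\ell>0$ in $O$ and $\ell=0$ on $\partial O$, we have $O=\{\ell>0\}$.

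(b) Let $X\in O$ and $e:=\nabla u(X)$. As $(\nabla^2u)\nabla u=0$, the integral curve of $\nabla u$ through $X$ is $s\mapsto X+se$, and $u(X+se)=u(X)+s$ along it. The curve can only end on $E$, where $u=0$. So it is defined exactly for $s>-u(X)$, and $X-u(X)e\in E$. Since $u$ is $1$-Lipschitz on $\R^n$, this shows that $u=\dist(\cdot,E)$.

For $\xi\in E$ and $s>0$ we now have $|X+se-\xi|\ge u(X)+s$. Letting $s\to\infty$ gives $e\cdot(X-\xi)\ge u(X)>0$. Each point of $O$ is therefore strictly separated from $E$ by a hyperplane, and $E$ is convex.

Let $P$ be the affine hull of $E$. As $E$ has empty interior, there is a unit vector $\omega$ orthogonal to $P$. Suppose that $E\ne P$, and pick $p$ in the relative interior of $E$ and $p'$ in its relative boundary. Put $\xi_s:=p'+s(p'-p)$. The function
\[
f(s):=\dist(\xi_s,E)^2=u(\xi_s+\omega)^2-1
\]
is $C^2$ on $\R$ and vanishes on $[-1,0]$, so $f(s)=o(s^2)$ as $s\to0$. On the other hand, a hyperplane of $P$ that supports $E$ at $p'$ does not contain $p$. Hence $f(s)\ge cs^2$ for $s>0$, with $c>0$. This contradiction shows that $E=P$.
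\end{proof}

\section{The second derivative estimates imply UR}\label{SConv}

\subsection{The compactness argument}

For $N\ge1$, let
\[
W_N(y,t):=\{X\in\Omega\cap B(y,Nt):\ \delta(X)>t/N\}.
\]

\begin{proposition}\label{Pcomp}
For each $\eta>0$ there is $N\ge1$ with the following property. Let $y\in\Gamma$ and $0<Nt<\diam\Gamma$, and suppose that some positive $u\in\Sol(B(y,Nt))$ satisfies
\begin{equation}\label{small}
t^{-n}\iint_{W_N(y,t)}\big(\sQ_u+\delta|\nabla\A|\big)^2\,dX\le\frac1N .
\end{equation}
Then $d$ is an integer and $b\beta(y,t)\le\eta$.
\end{proposition}

\begin{proof}
Suppose that there is a counterexample for each $N=j\in\mathbb N$. Translate and dilate it so that $(y,t)=(0,1)$. We obtain $\Omega_j,\Gamma_j,\sigma_j,\delta_j,\A_j,u_j$, with $\diam\Gamma_j>j$, for which the estimates of Section \ref{SDef} on domains and solutions hold uniformly in $j$. Normalize $u_j$ to equal $1$ at a corkscrew point for $B(0,1)$, and extend it by $0$ outside $\Omega_j$. Given $R,s>0$, Harnack chains and Lemma \ref{Lbdry}(b),(c) give, for large $j$,
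\begin{equation}\label{twosided}
\begin{aligned}
u_j&\le C_R\,\delta_j^\gamma&&\text{in }B(0,R),\\
u_j&\ge c_{R,s}>0&&\text{in }\Omega_j\cap B(0,R)\cap\{\delta_j\ge s\}.
\end{aligned}
\end{equation}
The first bound and Lemma \ref{Lint}(b) make the $u_j$ locally equicontinuous. Along a subsequence, $u_j\to u$ and $\delta_j\to\dist(\cdot,\Gamma_\infty)$ locally uniformly in $\R^n$, where $\Gamma_\infty$ is a closed set containing $0$. It suffices to prove that $\Gamma_\infty$ is a plane of dimension $d$. Indeed, $d$ is then an integer and the numbers $b\beta(0,1)$ of the sets $\Gamma_j$ tend to $0$, which is a contradiction.

Let $O:=\{u>0\}$. By \eqref{twosided}, $u=0$ on $\Gamma_\infty$, and near any other point $u$ is either positive or identically $0$. Limits of corkscrew points belong to $O$, so $\Gamma_\infty\subset\overline O$. Hence $\partial O=\Gamma_\infty$. Two given points of $O$ lie in $\Omega_j$ for large $j$, and Harnack chains join them by polygonal paths of bounded length on which $\delta_j$ is bounded below. By \eqref{twosided}, these paths lie in $O$ for large $j$. So $O$ is connected.

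By Lemma \ref{Lint}(a), the sequence $u_j$ is bounded in $W^{2,2}_{loc}(O)$, so $\nabla u_j\to\nabla u$ in $L^2_{loc}(O)$. By \eqref{small}, $\nabla(|\nabla u_j|^2)\to0$ in $L^2_{loc}(O)$. Thus $|\nabla u|$ is constant almost everywhere in $O$. The constant is not $0$, since $u$ is positive in $O$ and vanishes on $\partial O$. Multiplying $u$ by a number, we may assume that it is $1$.

In case (1), the $\A_j$ are locally equi-Lipschitz in $O$, and $\nabla\A_j\to0$ in $L^2_{loc}(O)$ by \eqref{small}. A subsequence converges locally uniformly to a constant elliptic matrix $\A_0$. Then $\diver(\A_0\nabla u)=0$, and $u$ is smooth in $O$. By Proposition \ref{Plimit}(a), $\Gamma_\infty$ is a hyperplane.

In case (2), $\Omega_j=\R^n\setminus\Gamma_j$, so $O=\R^n\setminus\Gamma_\infty$. The bounds on $\nabla^2u_j$ and $\nabla^3u_j$ in Lemma \ref{Lint}(b) give $u\in C^2(O)$. Any weak limit of the $\sigma_j$ is a $d$-Ahlfors regular measure with support $\Gamma_\infty$. So $\Gamma_\infty$ has Hausdorff dimension $d$, and in particular empty interior. By Proposition \ref{Plimit}(b) it is an affine subspace, necessarily of dimension $d$.
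\end{proof}

\subsection{The packing argument}

\begin{proof}[Proof of $(iv)\Rightarrow(i)$ in Theorems \ref{Th1} and \ref{Th2}]
Let $Y$ be the pole given by $(iv)$. Put
\[
V:=\{X\in\Omega:\ 10\,\delta(X)\le|X-Y|\},\qquad f:=\sQ_{G^Y}\mathbf 1_V+\delta|\nabla\A| .
\]
We first check that $f\in CM$. We only need to consider the first term, and only balls with $Y\in B(x,2r)$, in which case $B(x,r)\subset B(Y,3r)$. For $s>0$, each point of $V_s:=\{X\in V:s\le|X-Y|<2s\}$ lies within $s/5$ of a point $\xi\in\Gamma$ with $|\xi-Y|\ge4s/5$. So $V_s$ is covered by a bounded number of balls $B(\xi,s/3)$ with $\xi\in\Gamma$ and $Y\notin B(\xi,2s/3)$. By $(iv)$, it contributes at most $Cs^d$. Summing over $s=3\cdot2^{-k}r$, $k\ge1$, gives $Cr^d$, as claimed.

Fix $\eta>0$, and take $N$ from Proposition \ref{Pcomp}. Call a pair $(y,t)\in\Gamma\times(0,\infty)$ {\it bad} if one of the following holds:
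\begin{enumerate}[(a)]
\item $Nt\ge\diam\Gamma$;
\item $|y-Y|<11Nt$;
\item $Nt<\diam\Gamma$ and $t^{-n}\iint_{W_N(y,t)}f^2\,dX>1/N$.
\end{enumerate}
If $(y,t)$ is not bad, then $Y\notin B(y,Nt)$ and $W_N(y,t)\subset V$, so Proposition \ref{Pcomp} applies to $u=G^Y$.

Let $x\in\Gamma$ and $0<r<\diam\Gamma$. We estimate the $d\sigma\,dt/t$ measure of the bad pairs in $B(x,r)\times(0,r)$. Those of type (a) have measure $\lesssim r^d\ln N$. Those of type (b) have measure $\lesssim\int_0^r(Nt)^d\,dt/t\lesssim N^dr^d$. For type (c), note that $X\in W_N(y,t)$ implies $\delta(X)/N<t<N\delta(X)$ and $|X-y|<Nt$. By Chebyshev's inequality and Fubini's theorem, these pairs have measure at most
\[
C_N\iint_{B(x,r')\cap\Omega}f^2\,\delta^{d-n}\,dX\le C_N'r^d,\qquad r':=\min\{(N+1)r,\,2\diam\Gamma\}.
\]
Since $B(x,r)\times(0,r)$ has infinite measure, some pair is not bad, and so $d$ is an integer. Every pair with $b\beta(y,t)>\eta$ is bad. Theorem \ref{ThBWGL} now shows that $\Gamma$ is uniformly rectifiable.
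\end{proof}

\end{document}
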